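\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\title{An Explicit Smooth, Recurrent, Non-Periodic Solution of the Hamilton-Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Recurrent orbits of the Lax-Oleinik operator of a time-periodic Tonelli Hamiltonian are periodic when the Hamiltonian is autonomous or the manifold is a circle. Charfi proved that this can fail on every closed manifold of dimension at least $2$, even for smooth solutions.

	We give a short, elementary proof of Charfi's theorem. The Hamiltonian and the solution are written explicitly in terms of two bump functions, and the equation is checked pointwise. No result of weak-KAM or Aubry-Mather theory is used.
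\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\subsection{Overview}

Throughout, $M$ is a closed manifold with a fixed Riemannian metric $\langle\cdot,\cdot\rangle$. We write $\Vert\cdot\Vert$ for the induced norms on $TM$ and $T^*M$, and $\nabla$ for the gradient in the variable $x\in M$. The space $\mathcal{C}(M,\mathbb{R})$ carries the uniform norm $\Vert\cdot\Vert_\infty$, and $\mathbb{T}^1=\mathbb{R}/\mathbb{Z}$. A Tonelli Hamiltonian $H:\mathbb{T}^1\times T^*M\to\mathbb{R}$ gives rise to the \textit{Hamilton-Jacobi equation}
\begin{equation}\label{HJ}
	\partial_t u+H(t,x,d_xu)=0 .
\end{equation}
Once $H$ is normalized by an additive constant, the viscosity solutions of this equation, taken at integer times, are the orbits of the Lax-Oleinik operator $\mathcal{T}$ on $\mathcal{C}(M,\mathbb{R})$. The definitions are recalled in Section \ref{SectionTools}.

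When $H$ does not depend on time, Fathi \cite{Fat98} showed that each orbit of $\mathcal{T}$ converges to a fixed point. Fathi and Mather \cite{FM00} found time-periodic counterexamples. On the circle, each orbit still converges to a periodic one, see Bernard and Roquejoffre \cite{BR04}. Charfi \cite{Cha25a} then showed that in higher dimension $\mathcal{T}$ can have smooth orbits that are recurrent without being periodic. Their differentials provide non-periodic examples for the Birkhoff theorems on recurrent Lagrangian submanifolds of \cite{Cha25b} and \cite{CT26}.

To our knowledge, the proof in \cite{Cha25a} is the only one so far. It defines the solution as an infimum of countably many Peierls barriers, shifted by suitable constants. The barriers are estimated by means of pseudo-orbits, and smoothness is obtained by determining the Mather set and the calibrated curves, with separate arguments for surfaces and for higher dimensions. Our purpose is to replace this analysis by a direct computation.

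\subsection{Main Result}

We choose the solution first and fit the Hamiltonian to it. Given a vector field $Y$ on $M$ and a function $w(t,x)$ of period $1$ in time, consider the equation
\begin{equation}\label{Split}
	\big(\partial_tu+d_xu(Y)\big)+\frac12\,\big\langle\nabla u,\nabla u-\nabla w\big\rangle=0 ,
\end{equation}
which is \eqref{HJ} for a Tonelli Hamiltonian. Suppose that $w$ is a sum of disjoint bumps, each carried along by the flow of $Y$. Erase some of the bumps and call $u$ what is left. Then $u$ is still carried by the flow, and at each point $\nabla u$ is either $0$ or $\nabla w$. So both terms of \eqref{Split} vanish.

We place $2^n$ equally spaced bumps on the $n$-th of a sequence of disjoint rings, and let this ring make one turn in time $2^n$. The sum $w$ of all the bumps has period $1$. Keeping a single bump on each ring gives a solution $u$ whose minimal period on the $n$-th ring is $2^n$. This leads to the main theorem of \cite{Cha25a}.

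\begin{theo}[Charfi \cite{Cha25a}]\label{Main}
	Let $M$ be a closed manifold of dimension $d\geq2$. There are a $C^\infty$ Tonelli Hamiltonian $H:\mathbb{T}^1\times T^*M\to\mathbb{R}$ and a $C^\infty$ viscosity solution $u:\mathbb{R}\times M\to\mathbb{R}$ of \eqref{HJ} such that $u(0,\cdot)$ is recurrent and not periodic under the Lax-Oleinik operator $\mathcal{T}$.
\end{theo}

The geometry of the example is borrowed from \cite{Cha25a}: a Lagrangian of the type introduced by Mañé \cite{Man92}, whose vector field turns a sequence of thinner and thinner rings at rational speeds and has an attracting periodic orbit in each of them. At the end of that proof, in Section 4.3.2, the gradient of the solution turns out to be, where it is not zero, $-2$ times the non-rotational part of the vector field. We take this relation as our starting point. It is also familiar from the work of Freidlin and Wentzell \cite[Chapter 4]{FW98}, where a drift $Y-\nabla V$ with $Y\perp\nabla V$ has quasipotential $2V$. The simplification comes from the factorization \eqref{Split}, which lets an explicit sum take the place of the infimum of barriers.

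The explicit formula also shows that $\mathcal{T}$ acts on the $\omega$-limit set of our solution as the dyadic odometer. The further results of \cite{Cha25a}, on the whole non-wandering set of $\mathcal{T}$, are not considered here.

\subsection{Structure of the Article}

Section \ref{SectionTools} recalls the definitions and proves the standard facts we need about Mañé Hamiltonians. Section \ref{SectionConstruction} defines $u$, $w$, $Y$ and $H$. Section \ref{SectionSolution} proves Theorem \ref{Main} and then describes the $\omega$-limit set.

\section{Preliminary Definitions and Properties}\label{SectionTools}

\subsection{The Lax-Oleinik Operator}

Our conventions are those of \cite{Cha25a}.

\begin{defi}
	A $C^2$ Hamiltonian $H:\mathbb{T}^1\times T^*M\to\mathbb{R}$ is \textit{Tonelli} if $\partial_{pp}H$ is positive definite, $H$ is superlinear in each fibre, and the Hamiltonian flow is complete. Its \textit{Lagrangian} and its \textit{Mañé critical value} are
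	\begin{equation*}
		L(t,x,v)=\max_{p\in T_x^*M}\{p(v)-H(t,x,p)\}
		\qquad\text{and}\qquad
		\alpha_0=-\inf_\mu\int L\,d\mu ,
	\end{equation*}
	where $\mu$ ranges over the compactly supported probability measures on $\mathbb{T}^1\times TM$ that are invariant under the Euler-Lagrange flow.
\end{defi}

\begin{defi}
	For $t>0$ and $\varphi\in\mathcal{C}(M,\mathbb{R})$, put
	\begin{equation}\label{LO}
		\mathcal{T}^t\varphi(x)=\inf_\gamma\left\{\varphi(\gamma(0))+\int_0^tL(s,\gamma(s),\dot\gamma(s))\,ds\right\}+\alpha_0t ,
	\end{equation}
	where $\gamma:[0,t]\to M$ ranges over the absolutely continuous curves with $\gamma(t)=x$. The \textit{Lax-Oleinik operator} is $\mathcal{T}=\mathcal{T}^1$. As $L$ has period $1$, its $k$-th iterate is $\mathcal{T}^k$. We call $\varphi$ \textit{periodic} if $\mathcal{T}^k\varphi=\varphi$ for some integer $k\geq1$, and \textit{recurrent} if $\mathcal{T}^{k_j}\varphi\to\varphi$ uniformly for some integers $k_j\to+\infty$.
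\end{defi}

\subsection{Mañé Hamiltonians}

Let $(X_t)_{t\in\mathbb{T}^1}$ be a smooth time-periodic vector field on $M$. Its \textit{Mañé Hamiltonian} and the corresponding Lagrangian are
\begin{equation}\label{ManeH}
	H(t,x,p)=\frac12\Vert p\Vert^2+p(X_t(x))
	\qquad\text{and}\qquad
	L(t,x,v)=\frac12\Vert v-X_t(x)\Vert^2 .
\end{equation}
The next proposition and its proof are classical.

\begin{prop}\label{ManeProp}
	Assume that some point $x_*\in M$ satisfies $X_t(x_*)=0$ for all $t$. Then
	\begin{enumerate}
		\item $H$ is Tonelli and $\alpha_0=0$.
		\item Every smooth solution $u:\mathbb{R}\times M\to\mathbb{R}$ of \eqref{HJ} satisfies $u(t,\cdot)=\mathcal{T}^t\big(u(0,\cdot)\big)$ for all $t>0$.
	\end{enumerate}
\end{prop}

\begin{proof}
	1. Strict convexity and superlinearity are clear. Let $C>0$ bound $\Vert X_t\Vert$ and $\Vert\partial_tX_t\Vert$, and put $E=H+2C^2$. Along a Hamiltonian trajectory,
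	\begin{equation*}
		|\dot E|=|\partial_tH|\leq C\Vert p\Vert\leq E ,
	\end{equation*}
	since $E-C\Vert p\Vert\geq\frac12(\Vert p\Vert-2C)^2$. By Gr\"onwall's lemma, $E$ and hence $\Vert p\Vert$ stay bounded on bounded time intervals, so the flow is complete.

	We have $L\geq0$, with equality at $(t,x_*,0)$. Being a minimum of $L(t,\cdot,\cdot)$ for every $t$, the point $(x_*,0)$ is at rest under the Euler-Lagrange flow. The invariant measure $dt\otimes\delta_{(x_*,0)}$ then gives $\alpha_0=0$.

	2. Expanding the square and using \eqref{HJ}, we find for all $v\in T_xM$
	\begin{equation*}
		\frac12\Vert v-X_t-\nabla u\Vert^2=L(t,x,v)-d_xu(v)+H(t,x,d_xu)=L(t,x,v)-d_xu(v)-\partial_tu .
	\end{equation*}
	Integrating along an absolutely continuous curve $\gamma:[0,t]\to M$ with $\gamma(t)=x$ yields
	\begin{equation*}
		u(0,\gamma(0))+\int_0^tL(s,\gamma,\dot\gamma)\,ds=u(t,x)+\frac12\int_0^t\Vert\dot\gamma-X_s(\gamma)-\nabla u(s,\gamma)\Vert^2\,ds .
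	\end{equation*}
	The last integral is non-negative. It vanishes for the integral curve of $X_s+\nabla u(s,\cdot)$ that reaches $x$ at time $t$, which exists because $M$ is closed. So the infimum in \eqref{LO} is $u(t,x)$.
\end{proof}

\section{Construction of the Hamiltonian}\label{SectionConstruction}

\subsection{The Rings and the Bump Functions}

Since $d\geq2$, a chart of $M$ with image $\mathbb{R}^d$ contains the open set $(\mathbb{R}^2\setminus\{0\})\times\mathbb{R}^{d-2}$, which is diffeomorphic to $\mathbb{T}^1\times\mathbb{R}^{d-1}$. We thus regard $\mathbb{T}^1\times\mathbb{R}^{d-1}$ as an open subset of $M$, with coordinates $x=(\theta,y)$. Let $|y|$ be the Euclidean norm of $y$. The \textit{rings} are the pairwise disjoint open sets
\begin{equation*}
	R_n=\left\{(\theta,y)\;\middle|\;\frac1{n+1}<|y|<\frac1n\right\},\qquad n\geq1 .
\end{equation*}
Fix smooth functions $a,b:\mathbb{R}\to[0,1]$ with compact support in $(0,1)$, such that $b(1/2)=1$ and $a=1$ on the support of $b$. For integers $n,q\geq1$, set
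\begin{equation*}
	a_n(y)=a\big(|y|^{-1}-n\big),\qquad
	b_n(y)=b\big(|y|^{-1}-n\big),\qquad
	\beta_q(s)=\sum_{j\in\mathbb{Z}}b(s-qj),
\end{equation*}
with $a_n(0)=b_n(0)=0$. These functions are smooth, and $\beta_q$ has period $q$. The integer translates of $b$ have disjoint supports, so $0\leq\beta_q\leq1$ and
\begin{equation}\label{Beta}
	\beta_q(s)=\beta_1(s)\quad\text{whenever }\beta_q(s)>0 .
\end{equation}

\subsection{The Functions $u$, $w$ and the Vector Field $X_t$}

On $\mathbb{R}\times\mathbb{T}^1\times\mathbb{R}^{d-1}$, define
\begin{equation}\label{Series}
	\begin{aligned}
		u&=\sum_{n\geq1}u_n, &\qquad u_n(t,\theta,y)&=2^{-n^2}\,b_n(y)\,\beta_{2^n}(2^n\theta-t),\\
		w&=\sum_{n\geq1}w_n, &\qquad w_n(t,\theta,y)&=2^{-n^2}\,b_n(y)\,\beta_1(2^n\theta-t),\\
		Y&=\sum_{n\geq1}Y_n, &\qquad Y_n(\theta,y)&=2^{-n}\,a_n(y)\,\partial_\theta .
	\end{aligned}
\end{equation}
The terms of index $n$ are well defined for $\theta\in\mathbb{R}/\mathbb{Z}$ and vanish for $x\notin R_n$. In the time variable, $u_n$ has period $2^n$ and $w_n$ has period $1$.

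\begin{lem}\label{Smooth}
	The series \eqref{Series} converge uniformly with all their derivatives. Extended by zero, $u$ and $w$ are smooth on $\mathbb{R}\times M$, and $Y$ is smooth on $M$.
\end{lem}

\begin{proof}
	Fix $m\geq0$. The derivatives of order $j\geq1$ of $|y|^{-1}$ are homogeneous of degree $-j-1$, so they are $O(n^{2j})$ on $R_n$. By the chain rule, the $C^m$ norms of $a_n$ and $b_n$ are $O(n^{2m})$. The $C^m$ norm of $\beta_q$ is that of $b$, whatever $q$ is. Hence, in the coordinates $(t,\theta,y)$,
	\begin{equation*}
		\Vert u_n\Vert_{C^m}+\Vert w_n\Vert_{C^m}=O\big(n^{2m}\,2^{mn-n^2}\big)
		\qquad\text{and}\qquad
		\Vert Y_n\Vert_{C^m}=O\big(n^{2m}\,2^{-n}\big).
	\end{equation*}
	Both bounds are summable in $n$. The sums vanish for $x$ outside the compact set $\mathbb{T}^1\times\{|y|\leq1\}$, so their extensions by zero are smooth.
\end{proof}

From now on, $H$ is the Mañé Hamiltonian \eqref{ManeH} of the vector field
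\begin{equation}\label{X}
	X_t=Y-\frac12\nabla w(t,\cdot) .
\end{equation}
This vector field is smooth, has period $1$ in time, and vanishes at every point with $|y|>1$. Proposition \ref{ManeProp} therefore applies to it.

\section{The Smooth Non-Periodic Recurrent Solution}\label{SectionSolution}

\subsection{Verification of the Equation}

\begin{prop}\label{Solves}
	The function $u$ satisfies \eqref{HJ} at every point of $\mathbb{R}\times M$.
\end{prop}

\begin{proof}
	By \eqref{ManeH} and \eqref{X}, the equation to be checked is \eqref{Split}.

	A point where $u=0$ is a minimum of the smooth function $u\geq0$. There $\partial_tu=0$ and $d_xu=0$, so \eqref{Split} holds.

	Any other point lies in one of the open sets $\{u_n>0\}$. On this set only the terms of index $n$ contribute to \eqref{Series}. Moreover $w_n=u_n$ by \eqref{Beta}, and $a_n(y)=1$ because $b_n(y)>0$. Thus, on this open set,
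	\begin{equation*}
		u=w=u_n\qquad\text{and}\qquad Y=2^{-n}\partial_\theta .
	\end{equation*}
	It follows that $\nabla u-\nabla w=0$ and $\partial_tu+d_xu(Y)=\partial_tu_n+2^{-n}\partial_\theta u_n=0$, so \eqref{Split} holds again.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}
	By Lemma \ref{Smooth} and Proposition \ref{Solves}, $u$ is a $C^\infty$ classical solution of \eqref{HJ}, and so a viscosity solution. Put $\varphi=u(0,\cdot)$. By Proposition \ref{ManeProp}, the $C^\infty$ Hamiltonian $H$ is Tonelli and $\mathcal{T}^k\varphi=u(k,\cdot)$ for all integers $k\geq1$.

	\medskip
	\textit{Non-periodicity.} Given $k\geq1$, choose $n$ with $2^n>k$. Let $x=(\theta,y)$ be a point with $\theta=2^{-n-1}$ and $|y|^{-1}=n+\frac12$, so that $u(t,x)=2^{-n^2}\beta_{2^n}(\frac12-t)$. Since $\beta_{2^n}$ equals $1$ at $\frac12$ and vanishes on $[1-2^n,0]$, we get
	\begin{equation*}
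		\varphi(x)=2^{-n^2}\neq0=\mathcal{T}^k\varphi(x).
	\end{equation*}

	\textit{Recurrence.} For $n\leq N$, the time $2^N$ is a period of $u_n$. The remaining terms have disjoint supports and satisfy $0\leq u_n\leq2^{-n^2}$. Therefore
	\begin{equation*}
		\big\Vert\mathcal{T}^{2^N}\varphi-\varphi\big\Vert_\infty\leq2^{-(N+1)^2}\longrightarrow0\quad\text{as }N\to\infty .\qedhere
	\end{equation*}
\end{proof}

\begin{rem}
	\begin{enumerate}
		\item The recurrence holds in the $C^\infty$ topology, since the $C^m$ norm of $\mathcal{T}^{2^N}\varphi-\varphi$ is at most $2\sum_{n>N}\Vert u_n\Vert_{C^m}$.
		\item The metric on $M$ was arbitrary, and the series \eqref{Series} may start at any index. Hence $X_t$ can be taken as small as desired in the $C^\infty$ topology.
	\end{enumerate}
\end{rem}

\subsection{The $\omega$-Limit Set and the Dyadic Odometer}

We end with a complement, which is the analogue for our example of the description in \cite[Section 3.2.1]{Cha25a}. Let $\omega(\varphi)$ be the set of limit points of $(\mathcal{T}^k\varphi)_{k\geq1}$ in $\mathcal{C}(M,\mathbb{R})$. The \textit{dyadic odometer} is the map $z\mapsto z+1$ on the compact group $\mathbb{Z}_2$ of $2$-adic integers.

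\begin{prop}
	The restriction of $\mathcal{T}$ to $\omega(\varphi)$ is topologically conjugate to the dyadic odometer.
\end{prop}

\begin{proof}
	Define $\Phi:\mathbb{Z}_2\to\mathcal{C}(M,\mathbb{R})$ by $\Phi(z)=\sum_{n\geq1}u_n(z_n,\cdot)$, where $z_n\in\{0,\dots,2^n-1\}$ is the residue of $z$ modulo $2^n$. This map is continuous, as a uniform limit of locally constant maps. On $R_n$, the function $\Phi(z)$ is not identically zero and vanishes unless $\theta$ lies in the arc $\big(2^{-n}z_n,2^{-n}(z_n+1)\big)$. So $\Phi(z)$ determines every $z_n$, and $\Phi$ is a homeomorphism onto its compact image.

	We have $\Phi(k)=\mathcal{T}^k\varphi$ for all integers $k\geq1$, and every tail of the positive integers is dense in $\mathbb{Z}_2$. Hence $\Phi(\mathbb{Z}_2)=\omega(\varphi)$. Finally, $\mathcal{T}$ is $1$-Lipschitz by \eqref{LO}, so the identity $\mathcal{T}\Phi(z)=\Phi(z+1)$ extends from the positive integers to $\mathbb{Z}_2$.
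\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{Cha25b}

\bibitem[BR04]{BR04}
Patrick Bernard and Jean-Michel Roquejoffre.
\newblock Convergence to time-periodic solutions in time-periodic Hamilton-Jacobi equations on the circle.
\newblock {\em Comm. Partial Differential Equations}, 29(3-4):457--469, 2004.

\bibitem[Cha25a]{Cha25a}
Skander Charfi.
\newblock A smooth, recurrent, non-periodic viscosity solution of the Hamilton-Jacobi equation.
\newblock arXiv:2505.08700, 2025.

\bibitem[Cha25b]{Cha25b}
Skander Charfi.
\newblock A multidimensional Birkhoff theorem for recurrent Lagrangian submanifolds by a Tonelli Hamiltonian.
\newblock arXiv:2507.14561, 2025.

\bibitem[CT26]{CT26}
Skander Charfi and Ibrahim Trifa.
\newblock A multidimensional Birkhoff theorem for some $C^0$ Lagrangians.
\newblock arXiv:2609.28373, 2026.

\bibitem[Fat98]{Fat98}
Albert Fathi.
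\newblock Sur la convergence du semi-groupe de Lax-Oleinik.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 327(3):267--270, 1998.

\bibitem[FM00]{FM00}
Albert Fathi and John~N. Mather.
\newblock Failure of convergence of the Lax-Oleinik semi-group in the time-periodic case.
\newblock {\em Bull. Soc. Math. France}, 128(3):473--483, 2000.

\bibitem[FW98]{FW98}
Mark~I. Freidlin and Alexander~D. Wentzell.
\newblock {\em Random Perturbations of Dynamical Systems}, volume 260 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, New York, second edition, 1998.

\bibitem[Ma\~n92]{Man92}
Ricardo Ma\~n\'e.
\newblock On the minimizing measures of Lagrangian dynamical systems.
\newblock {\em Nonlinearity}, 5(3):623--638, 1992.

\end{thebibliography}

\end{document}
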